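\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}

\def\Proof{{\sl Proof.}\ }

\title{On the solvability of graded alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an alternative algebra over a field of characteristic $\neq 2$, graded by an arbitrary finite group, is solvable whenever its identity component is solvable. In characteristic $2$ this fails for every group of even order. We deduce the Bergman--Isaacs theorem for alternative algebras and finite solvable groups of automorphisms $G$: if the characteristic does not divide $2|G|$ and $A^G$ is solvable, then $A$ is solvable.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a field $K$ is called {\em alternative} if the associator $(x,y,z)=(xy)z-x(yz)$ satisfies the identities
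\begin{equation}\label{f1}
(x,x,y)=0,\qquad (y,x,x)=0.
\end{equation}
Associative algebras and octonion algebras are the basic examples.

Solvability and nilpotency are different conditions for alternative algebras, as G.V. Dorofeev \cite{Dor} discovered in 1960. Solvability is the one that appears in analogues of associative nilpotency theorems. For instance, K.A. Zhevlakov \cite{Zhev} proved that alternative nil algebras of bounded index are solvable in characteristic $0$. S.V. Pchelintsev \cite{Pch} showed that in characteristic $\neq 2,3$ the square of a solvable alternative algebra is nilpotent.

This paper concerns the passage of solvability from the identity component of a grading, or from the subalgebra of invariants of a finite group, to the whole algebra. For Lie algebras the subject goes back to G. Higman \cite{Hig} and V.A. Kreknin \cite{Kre}. Kreknin's theorem says that a $\mathbb{Z}_n$-graded Lie algebra with zero $0$-component is solvable. For an associative algebra $R$, G. Bergman and I. Isaacs \cite{BI} proved in 1973 that $R$ is nilpotent if $R^G$ is nilpotent and $|G|$ is invertible. The version for gradings by finite groups needs no condition on the characteristic \cite{CR}.

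Over a field of characteristic $0$, the solvability of $A^G$ implies the solvability of an alternative algebra $A$. This follows from Zhevlakov's theorem and the work of A.P. Semenov \cite{Sem} on Jordan algebras. The argument passes through nil algebras of bounded index, and these need not be solvable in characteristic $p$.

Over a given field of positive characteristic only small groups have been treated. In 1991 O.N. Smirnov \cite{Smi} proved that a $\mathbb{Z}_2$-graded alternative algebra with solvable $0$-component is solvable if $p\neq 2$. In 2015 M. Goncharov \cite{Gon} obtained the same conclusion for $\mathbb{Z}_3$ if $p\neq 2,3,5$. These two theorems can be iterated along a normal series. J. Bergen and P. Grzeszczuk \cite{BG} dealt with all cyclic gradings, in a class of algebras containing the alternative ones, but assumed that the $0$-component acts nilpotently on the whole algebra. This assumption is strictly stronger, since even a subalgebra with zero multiplication can act non-nilpotently. To our knowledge the question has remained open for all other groups, starting with $\mathbb{Z}_5$.

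For Novikov algebras, U. Umirbaev and V. Zhelyabin \cite{UZ} solved the corresponding problem for all finite abelian gradings of order invertible in $K$. They showed that the square of the $0$-component generates a nilpotent right ideal. Modulo this ideal certain products become skew-symmetric, and they used these relations to finish the proof.

We carry this plan over to alternative algebras. Our main result (Theorem \ref{t2}) says that if $\mathrm{char}\,K\neq 2$, then an alternative algebra graded by any finite group is solvable as soon as its identity component is solvable. The characteristic may divide the order of the group, and the derived length is bounded effectively. Characteristic $2$ has to be excluded (Example 1). As a consequence we obtain the Bergman--Isaacs theorem for finite solvable groups of automorphisms (Theorem \ref{t3}). Two cases are not decided here: nonsolvable groups of automorphisms in positive characteristic, and groups of odd order in characteristic $2$.

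Following \cite{UZ}, we first show that the square of the $0$-component acts nilpotently (Theorem \ref{t1}) and use this action to build a filtration. In characteristic $\neq 2,3$, Theorem \ref{t1} follows from Pchelintsev's theorem, apart from the bound; see also \cite{She}. We give a short proof valid over any field. The commutativity of right multiplications, used throughout \cite{UZ}, is not available, and we replace it with Kreknin's induction on the degrees of generators, as in \cite{BG}. The new step is Proposition \ref{p1}. On a factor of the filtration the right multiplications by the $0$-component anticommute, and we show that a Moufang identity then forces suitable products of elements of opposite degrees to act nilpotently.

Section 2 contains the necessary identities and Theorem \ref{t1}. In Section 3 we set up the induction for $\mathbb{Z}_n$-graded algebras, and in Section 4 we study one factor of the filtration. Theorems \ref{t2} and \ref{t3} are proven in Section 5. Section 6 contains examples.

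\section{Solvable subalgebras}

In this section the characteristic of $K$ is arbitrary. We use the following standard facts about alternative algebras \cite{ZSSS}. The associator is skew-symmetric in its three arguments. The product of two ideals is an ideal. The Moufang identity $(a(ba))c=a(b(ac))$ and its mirror image hold; they can also be written as $(a,ba,c)=a(a,b,c)$ and $(a,ab,c)=(a,b,c)a$. Linearization gives
\begin{align}
(u(xy)+y(xu))b&=u(x(yb))+y(x(ub)),\label{f2}\\
(w,zx,y)+(x,zw,y)&=w(x,z,y)+x(w,z,y),\label{f3}\\
(w,xz,y)+(x,wz,y)&=(x,z,y)w+(w,z,y)x.\label{f4}
\end{align}
Adding (\ref{f3}) to the identity
$$
(xy,z,w)-(x,yz,w)+(x,y,zw)=x(y,z,w)+(x,y,z)w,
$$
which holds in every algebra, we get
\begin{equation}\label{f5}
(xy,z,w)+(yz,x,w)+(zx,y,w)=(x,y,z)w-w(x,y,z).
\end{equation}

The derived powers of an algebra $B$ are $B^{(0)}=B$ and $B^{(k+1)}=B^{(k)}B^{(k)}$. The algebra is {\em solvable} if $B^{(d)}=0$ for some $d$, and the least such $d$ is its {\em derived length}.

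A bimodule $V$ over an alternative algebra $B$ always means an alternative bimodule, that is, the split null extension $B\oplus V$ is alternative. If $I$ is an ideal of $B$, then $VI+IV$ is a subbimodule, since it is a sum of products of ideals of $B\oplus V$. We write operators on the right and set
$$
vR_a=va,\qquad vL_a=av,\qquad v\Delta(a,b)=(v,a,b).
$$
The skew-symmetry of the associator gives $\Delta(a,b)=-\Delta(b,a)$ and
\begin{equation}\label{f6}
\Delta(a,b)=R_aR_b-R_{ab}=L_aL_b-L_{ba}=R_bL_a-L_aR_b.
\end{equation}
In particular, if $R_a=L_a=0$, then $\Delta(a,b)=0$ for all $b$. The identity (\ref{f5}) becomes
\begin{equation}\label{f7}
\Delta(xy,z)+\Delta(yz,x)+\Delta(zx,y)=L_{(x,y,z)}-R_{(x,y,z)}.
\end{equation}

We say that a subspace $Z\subseteq B$ {\em acts with index $k$} on $V$ if every product of $k$ operators of the form $R_z,L_z$, where $z\in Z$, is zero.

\begin{lm}\label{l1}
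Let $V$ be a bimodule over $C$ such that $VC^2=C^2V=0$, and let $a,b,c\in C$. Then

$(i)$ $\Delta(a,b)=R_aR_b=-R_bR_a=L_aL_b=-L_bL_a$;

$(ii)$ $\Delta(a,b)$ commutes with $R_c$ and $L_c$;

$(iii)$ for any subspace $Z\subseteq C$, every product of three operators $R_z,L_z$ with $z\in Z$ is a linear combination of operators $\Delta(z_1,z_2)R_{z_3}$ and $\Delta(z_1,z_2)L_{z_3}$ with $z_1,z_2,z_3\in Z$.
\end{lm}
\Proof The statement $(i)$ is a special case of (\ref{f6}), and $(ii)$ follows from $(i)$. If two adjacent factors in $(iii)$ are of the same type, we apply $(i)$ and $(ii)$. The remaining cases are
$$
R_aL_bR_c=\Delta(a,c)L_b-\Delta(b,c)R_a,\qquad L_aR_bL_c=\Delta(a,c)R_b+\Delta(c,b)L_a,
$$
which follow from (\ref{f6}). $\Box$

\begin{lm}\label{l2}
Let $I=B^2$ and suppose that $I^2=0$. Then $I$ acts with index $18$ on every $B$-bimodule $V$.
\end{lm}
\Proof Lemma \ref{l1} applies to $C=I$. For $c,d\in I$ and $x\in B$ we have $dc=0$ and $(c,x,d)=0$. Hence (\ref{f7}) gives
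\begin{equation}\label{f8}
\Delta(cx,d)=\Delta(c,xd).
\end{equation}
The function $\Phi(c_1,c_2,c_3,c_4)=\Delta(c_1,c_2)\Delta(c_3,c_4)=R_{c_1}R_{c_2}R_{c_3}R_{c_4}$ is skew-symmetric on $I$. By (\ref{f8}), a right factor $x$ of one argument can be replaced with a left factor $x$ of any other argument, and conversely. In particular,
$$
\Phi(c_1x,c_2,c_3,c_4)=\Phi(c_1,xc_2,c_3,c_4)=\Phi(c_1,c_2,c_3x,c_4)=\Phi(xc_1,c_2,c_3,c_4).
$$
Thus an outer factor from $B$ can be moved to either side of any argument. For $x,y\in B$ this yields
$$
\Phi((xc_1)y,c_2,c_3,c_4)=\Phi(c_1,c_2x,c_3y,c_4)=\Phi(x(c_1y),c_2,c_3,c_4).
$$
On the other hand, $(x,c_1,y)=-(c_1,x,y)=-(c_1x)y$, since $c_1(xy)\in I^2=0$. Therefore
$$
\Phi(c_1x,c_2y,c_3,c_4)=\Phi((c_1x)y,c_2,c_3,c_4)=0.
$$
Set $J=IB+BI$. We have shown that $\Delta(J,J)\Delta(I,I)=0$. By Lemma \ref{l1}, the ideal $J$ acts with index $6$.

Consequently, $V$ has a chain of subbimodules with six factors, each annihilated by $J$. Consider (\ref{f7}) on one of these factors, with $x,y\in B$ and $z\in I$. The elements $yz$, $zx$, and $(x,y,z)$ lie in $J$, so $\Delta(xy,z)=0$. This means that $\Delta(I,I)=0$. By Lemma \ref{l1}$(iii)$, $I$ acts with index $3$ on each of the six factors. $\Box$

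\begin{theor}\label{t1}
Let $B$ be an alternative algebra with $B^{(d)}=0$, where $d\geq 1$. Then $B^2$ acts with index $18^{d-1}$ on every $B$-bimodule $V$. In particular, this applies when $B$ is a subalgebra of an alternative algebra $V$.
\end{theor}
\Proof We use induction on $d$, the case $d=1$ being trivial. Let $d\geq 2$ and $I=B^{(d-1)}$. By Lemma \ref{l2}, applied to the algebra $B^{(d-2)}$, the ideal $I$ acts with index $18$ on $V$. Hence the subbimodules $V_0=V$, $V_{j+1}=V_jI+IV_j$ satisfy $V_{18}=0$. Each $V_j/V_{j+1}$ is a bimodule over $B/I$, so $B^2$ acts on it with index $18^{d-2}$. $\Box$

\section{$\mathbb{Z}_n$-graded alternative algebras}

In Sections 3--5 we assume that $\mathrm{char}\,K\neq 2$. Let
$$
A=A_0\oplus A_1\oplus\ldots\oplus A_{n-1},\qquad A_iA_j\subseteq A_{i+j},\quad i,j\in\mathbb{Z}_n,
$$
be a graded alternative algebra and set $B=A_0$. In inequalities we identify residues with the integers $0,1,\ldots,n-1$. For a graded subalgebra $H$ of $A$ and $0\leq m\leq n-1$, denote by $S_m(H)$ the subalgebra generated by $H_0,H_1,\ldots,H_m$. Then $S_{n-1}(A)=A$ and $S_0(A)=B$. We will show, by descending induction on $m$, that $S_m(A)$ contains a derived power of $A$ if $B$ is solvable.

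Fix $m$ with $1\leq m\leq n-1$ and set $S=S_{m-1}(A)$. Then $A_m\cap S$ is a $B$-subbimodule of $A_m$, and
\begin{equation}\label{f9}
A_iA_{m-i}\subseteq A_m\cap S\qquad\text{for } 1\leq i<m.
\end{equation}

\begin{lm}\label{l3}
Let $H$ be a graded subalgebra of $A$ and let $D=S_m(H)^2$. Then

$(i)$ $D_m\subseteq H_mH_0+H_0H_m+(A_m\cap S)$;

$(ii)$ $D_0\subseteq B^2+\sum_{i=1}^m(A_{-i}H_i+H_iA_{-i})$.
\end{lm}
\Proof By (\ref{f6}), the operators $R_{ab}$ and $L_{ba}$ are polynomials in $R_a,L_a,R_b,L_b$. Hence the multiplication algebra of $S_m(H)$ is generated by the operators of multiplication by the elements of $H_0,\ldots,H_m$. Since $S_m(H)\subseteq H$, we get
$$
D\subseteq\sum_{i=0}^m(HH_i+H_iH).
$$
It remains to take the components of degrees $m$ and $0$ and to use (\ref{f9}). $\Box$

\section{Nilpotency on a factor of the filtration}

We keep the notation of Section 3. Let $W'\subseteq W$ be $B$-subbimodules of $A_m$ such that
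\begin{equation}\label{f10}
A_m\cap S\subseteq W',\qquad WB^2+B^2W\subseteq W'.
\end{equation}
All operators in this section act on $V=W/W'$. Lemma \ref{l1} applies to $V$ with $C=B$. The letter $\theta$, with or without a subscript, denotes an arbitrary operator of the form
$$
\Delta(a,b)=R_aR_b=L_aL_b,\qquad a,b\in B.
$$
Recall that such operators commute with all $R_c$ and $L_c$, where $c\in B$.

\begin{lm}\label{l4}
Let $x\in A_{-i}$ and $y\in A_i$. Suppose that either $1\leq i<m$, or $i=m$ and $y\in W'$. Then $R_{xy}\theta=0$.
\end{lm}
\Proof We have $y(xW)\subseteq W'$. In the first case this follows from (\ref{f9}), and in the second from $xW\subseteq B$. Take $u\in W$ and $b\in B$ in (\ref{f2}). The terms $(y(xu))b$ and $y(x(ub))$ lie in $W'$, so
$$
R_{xy}R_b=R_{x(yb)}.
$$
Both $xy$ and $x(yb)$ belong to $B$. For $a\in B$, the left-hand side commutes with $R_a$, while the right-hand side anticommutes with $R_a$. Hence $2R_{xy}R_bR_a=0$. $\Box$

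The case $i=m$, $y\in W$ is harder, because $u$ and $y$ then enter (\ref{f2}) on equal terms.

\begin{lm}\label{l5}
Let $x\in A_{-m}$ and $y\in W$. Then $R_{xy}\theta_1\theta_2\theta_3\theta_4=0$.
\end{lm}
\Proof Fix $x$ and $\theta_1$. For $u,y\in W$ set $P(u,y)=(u+W')R_{xy}\theta_1\in V$. This element is zero if $u\in W'$. By Lemma \ref{l4}, it is also zero if $y\in W'$. So we may regard $P$ as a bilinear map $V\times V\to V$. Lemma \ref{l1} and (\ref{f2}) give, for all $u,y\in V$ and $a,b\in B$,
\begin{align}
P(ua,y)&=-P(u,y)a,\label{f11}\\
P(u,yb)+P(y,ub)&=(P(u,y)+P(y,u))b.\label{f12}
\end{align}
These two relations are preserved when $P$ is multiplied on the right by any $\theta$. Applying (\ref{f11}) twice, we get $P(u\theta,y)=P(u,y)\theta$.

{\em Step 1.} Set $Q_b(u,y)=P(u,yb)-P(u,y)b$. Then $Q_b(u\theta,y)=Q_b(u,y)\theta$. By (\ref{f12}), $Q_b$ is skew-symmetric, and therefore $Q_b(u,y\theta)=Q_b(u,y)\theta$ as well. By (\ref{f11}),
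$$
Q_b(ua,y)+Q_b(u,y)a=P(u,y)(R_aR_b-R_bR_a)=2P(u,y)R_aR_b.
$$
It follows that the map $P_1(u,y)=P(u,y)\theta_2$ satisfies
$$
P_1(u\theta,y)=P_1(u,y\theta)=P_1(u,y)\theta.
$$

{\em Step 2.} Set $s(u,y)=P_1(u,y)+P_1(y,u)$. By (\ref{f11}) and (\ref{f12}),
\begin{align*}
s(ub,y)+s(u,yb)&=\bigl(P_1(ub,y)+P_1(yb,u)\bigr)+\bigl(P_1(u,yb)+P_1(y,ub)\bigr)\\
&=-s(u,y)b+s(u,y)b=0.
\end{align*}
For $\theta=R_aR_b$ we obtain
$$
s(u\theta,y)=-s(ua,yb)=s(u,(yb)a)=-s(u,y\theta).
$$
By Step 1, both $s(u\theta,y)$ and $s(u,y\theta)$ are equal to $s(u,y)\theta$. Hence $s(u,y)\theta=0$. In other words, the map $P_2(u,y)=P_1(u,y)\theta_3$ is skew-symmetric.

{\em Step 3.} Since $P_2$ is skew-symmetric and satisfies (\ref{f11}), we also have $P_2(u,yb)=-P_2(u,y)b$. Taking $a$ and $b$ out of $P_2(ua,yb)$ in the two possible orders, we find that
$$
P_2(u,y)R_aR_b=P_2(ua,yb)=P_2(u,y)R_bR_a.
$$
The operators $R_a$ and $R_b$ anticommute, so $P_2(u,y)\theta_4=0$. $\Box$

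\begin{pr}\label{p1}
Under the conditions (\ref{f10}), the subspace
$$
Z(W)=B^2+\sum_{i=1}^{m-1}(A_{-i}A_i+A_iA_{-i})+A_{-m}W+WA_{-m}
$$
of $B$ acts with index $15$ on $W/W'$.
\end{pr}
\Proof Let $x\in A_{-i}$, and let $y\in A_i$ if $1\leq i<m$, and $y\in W$ if $i=m$. By Lemmas \ref{l4} and \ref{l5}, $R_{xy}\theta_1\theta_2\theta_3\theta_4=0$. Passing to the opposite algebra interchanges $R$ and $L$, and it preserves the grading, the subalgebra $S$, the conditions (\ref{f10}), and the set of operators $\theta$. Hence $L_{yx}\theta_1\theta_2\theta_3\theta_4=0$ too.

For $z,b\in B$ we have $\Delta(z,b)=R_zR_b=L_zL_b$, and this operator is zero if $z\in B^2$. Consequently,
$$
\Delta(z,b)\theta_1\theta_2\theta_3\theta_4=0\qquad\text{for all } z\in Z(W),\ b\in B.
$$
Split a product of $15$ multiplication operators with arguments in $Z(W)$ into five triples. By Lemma \ref{l1}, it is a linear combination of products containing five central factors $\Delta(z,z')$ with $z,z'\in Z(W)$. All these products are zero. $\Box$

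\section{Solvability}

\begin{pr}\label{p2}
Let $A$ be a $\mathbb{Z}_n$-graded alternative algebra over a field of characteristic $\neq 2$. If $A_0^{(d)}=0$, where $d\geq 1$, then $A$ is solvable of derived length at most $18^{dn}$.
\end{pr}
\Proof Set $N=18^{d-1}$ and $f_m=(16N+1)^{n-1-m}-1$. We claim that
\begin{equation}\label{f13}
A^{(f_m)}\subseteq S_m(A)
\end{equation}
for every $\mathbb{Z}_n$-graded alternative algebra $A$ with $A_0^{(d)}=0$. This is clear for $m=n-1$. Suppose that it holds for some $m\geq 1$. As before, let $B=A_0$ and $S=S_{m-1}(A)$.

Define a descending chain of $B$-subbimodules by
$$
W_0=A_m,\qquad W_{j+1}=W_jB^2+B^2W_j+(A_m\cap S).
$$
Each pair $W=W_j$, $W'=W_{j+1}$ satisfies (\ref{f10}). Theorem \ref{t1} gives $W_N=A_m\cap S$.

Consider also the graded subalgebras $H(k)=A^{(k(f_m+1))}$, where $k\geq 0$. By (\ref{f13}), applied to $H(k)$, we have $H(k+1)\subseteq S_m(H(k))^2$. Hence Lemma \ref{l3}$(i)$ gives
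\begin{equation}\label{f14}
H(k+1)_m\subseteq H(k)_mH(k)_0+H(k)_0H(k)_m+(A_m\cap S).
\end{equation}

Suppose that $H(k)_m\subseteq W_j$. By Lemma \ref{l3}$(ii)$, $H(l)_0\subseteq Z(W_j)$ for all $l\geq k+1$. Apply (\ref{f14}) fifteen times, starting from $H(k+1)$. Proposition \ref{p1} shows that the image of $H(k+16)_m$ in $W_j/W_{j+1}$ is zero, that is, $H(k+16)_m\subseteq W_{j+1}$.

Since $H(0)_m=W_0$, it follows that $H(16N)_m\subseteq W_N\subseteq S$. The components of $H(16N)$ of degrees $0,\ldots,m-1$ lie in $S$ by definition. One more application of (\ref{f13}) yields
$$
A^{(16N(f_m+1)+f_m)}=H(16N)^{(f_m)}\subseteq S_m(H(16N))\subseteq S.
$$
As $16N(f_m+1)+f_m=f_{m-1}$, the claim is proven.

For $m=0$ we get $A^{(f_0)}\subseteq A_0$, and so $A^{(f_0+d)}=0$. Finally, $f_0+d\leq 18^{d(n-1)}+d\leq 18^{dn}$. $\Box$

Now let $\Gamma$ be a finite group with identity element $e$, and let
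$$
A=\bigoplus_{g\in\Gamma}A_g,\qquad A_gA_h\subseteq A_{gh},
$$
be a $\Gamma$-graded alternative algebra. For a subgroup $C$ of $\Gamma$ set
$$
A_C=\bigoplus_{g\in C}A_g,\qquad M_C=\bigoplus_{g\notin C}A_g,\qquad I_C=\{a\in A_C\mid aM_C=M_Ca=0\}.
$$

\begin{lm}\label{l6}
The subspace $I_C$ is a graded ideal of $A$. If $y\in A_C$ and $(M_C,y,A)=0$, then $(A,y,A)\subseteq I_C$.
\end{lm}
\Proof It is clear that $I_C$ is graded and that $A_CM_C+M_CA_C\subseteq M_C$. Let $a\in I_C$, $b\in A_C$, and $w\in M_C$. Then $(a,w,b)=(aw)b-a(wb)=0$, so the elements $a,b,w$ associate in every order. Consequently, the products $(ab)w$, $(ba)w$, $w(ab)$, and $w(ba)$ are all zero. Thus $I_C$ is an ideal.

For the second statement it suffices to consider $(x,z,y)$ with $x,z\in A_C$. Take $w\in M_C$ in (\ref{f3}) and (\ref{f4}). The elements $w$, $zw$, and $wz$ lie in $M_C$, so every associator having one of them as an argument vanishes. What remains is $w(x,z,y)=0$ and $(x,z,y)w=0$. $\Box$

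\begin{theor}\label{t2}
Let $\Gamma$ be a finite group and let $A$ be a $\Gamma$-graded alternative algebra over a field of characteristic $\neq 2$. If $A_e$ is solvable, then $A$ is solvable, and $A^2$ is nilpotent. The derived length of $A$ is bounded in terms of $|\Gamma|$ and the derived length of $A_e$.
\end{theor}
\Proof The nilpotency of $A^2$ will follow from solvability by Theorem \ref{t1}. We prove solvability by induction on $|\Gamma|$; every step gives an explicit bound. Cyclic groups are covered by Proposition \ref{p2}.

Suppose that $\Gamma$ has a proper nontrivial normal subgroup $C$. Then $A_C$ is solvable by induction. It is the identity component of the induced $\Gamma/C$-grading of $A$, so $A$ is solvable by induction as well.

It remains to consider a nonabelian simple group $\Gamma$. For $g\neq e$ the centralizer $C(g)$ is a proper subgroup, and hence the ideal $I_{C(g)}\subseteq A_{C(g)}$ is solvable. Let $y\in A_g$, $w\in A_h$, and $x\in A_k$, where $h\notin C(g)$. The element $(w,y,x)=-(y,w,x)$ lies in both $A_{hgk}$ and $A_{ghk}$, so it is zero. By Lemma \ref{l6}, $(A,A_g,A)\subseteq I_{C(g)}$.

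The sum of the ideals $I_{C(g)}$ over all $g\neq e$ is a solvable graded ideal. After factoring it out we may assume that $(A,A_g,A)=0$ for all $g\neq e$. Then Lemma \ref{l6} with $C=\{e\}$ shows that $(A,A_e,A)$ is contained in the solvable graded ideal $I_{\{e\}}\subseteq A_e$. Factoring out this ideal too, we may assume that $A$ is associative.

Now $A_e^r=0$ for some $r$, and we finish with the usual pigeonhole argument \cite{CR}. A product of $r|\Gamma|$ homogeneous elements has $r|\Gamma|+1$ initial segments, counting the empty one, and $r+1$ of them have the same degree. Hence the product contains $r$ consecutive blocks lying in $A_e$, and it is zero. $\Box$

For a group $G$ acting on $A$ by automorphisms, $A^G$ denotes the subalgebra of elements fixed by $G$.

\begin{theor}\label{t3}
Let $G$ be a finite solvable group acting by automorphisms on an alternative algebra $A$ over a field whose characteristic does not divide $2|G|$. If $A^G$ is solvable, then $A$ is solvable, and $A^2$ is nilpotent. The derived length of $A$ is bounded in terms of $|G|$ and the derived length of $A^G$.
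\end{theor}
\Proof Extension of scalars commutes with taking invariants and derived powers, so we may assume that $K$ is algebraically closed. We use induction on $|G|$. If $G\neq 1$, choose a normal subgroup $H$ of prime index $q$. A generator of $G/H$ acts on $A^H$, and its eigenspaces form a $\mathbb{Z}_q$-grading of $A^H$ with $0$-component $A^G$. By Proposition \ref{p2}, $A^H$ is solvable. The induction hypothesis, applied to $H$, completes the proof. $\Box$

\section{Small characteristics}

Let $\mathfrak{m}$ be the ideal generated by $t_1,t_2,\ldots$ in the commutative algebra $K[t_1,t_2,\ldots]/(t_1^2,t_2^2,\ldots)$. It is not nilpotent, and it has a basis of monomials whose squares are zero. If $T$ is a nonzero algebra with $T^2=T$, then $(T\otimes\mathfrak{m})^{(k)}=T\otimes\mathfrak{m}^{2^k}$, so $T\otimes\mathfrak{m}$ is not solvable. We use this construction in the way that Grassmann envelopes are used in \cite{She}.

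{\em Example 1}. Let $\mathrm{char}\,K=2$ and $F=K[\omega]/(\omega^2+\omega+1)$. On $T=Fe_1\oplus Fe_2\oplus Fe_3$ define an $F$-bilinear product by
$$
e_i^2=0,\qquad e_ie_{i+1}=e_{i+2},\qquad e_{i+1}e_i=\omega e_{i+2},
$$
with subscripts taken modulo $3$. The associator of three equal or three distinct basis elements is zero. Since $1+\omega^2=\omega$, we also have
\begin{gather*}
(e_1,e_2,e_2)=(e_2,e_1,e_2)=(e_2,e_2,e_1)=\omega e_1,\\
(e_2,e_1,e_1)=(e_1,e_2,e_1)=(e_1,e_1,e_2)=\omega e_2.
\end{gather*}
By cyclic symmetry, the associator of $T$ is a symmetric function of its arguments.

Let $A=T\otimes_K\mathfrak{m}$. If $x=\sum_i x_i\otimes m_i$, where the $m_i$ are monomials, then
$$
(x,x,y\otimes m)=\sum_{i<j}\bigl((x_i,x_j,y)+(x_j,x_i,y)\bigr)\otimes m_im_jm=0,
$$
and similarly $(y\otimes m,x,x)=0$. Thus $A$ is alternative. It is not solvable, since $T^2=T$. However,
$$
A_0=Fe_3\otimes\mathfrak{m},\qquad A_1=(Fe_1+Fe_2)\otimes\mathfrak{m}
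$$
is a $\mathbb{Z}_2$-grading with $A_0^2=0$. Every group of even order contains $\mathbb{Z}_2$, so in characteristic $2$ Theorem \ref{t2} fails for all such groups.

The next example shows that Theorem \ref{t2} does not extend to Jordan algebras as it stands.

{\em Example 2}. Let $\mathrm{char}\,K=3$, and let $T=Ka\oplus Kb$ be the commutative algebra with $a^2=b$, $b^2=a$, and $ab=0$. The symmetric function
$$
[R_{xy},R_z]+[R_{yz},R_x]+[R_{zx},R_y]
$$
equals $3[R_b,R_a]=0$ at $(a,a,a)$ and $[R_b,R_b]=0$ at $(a,a,b)$. By symmetry in $a$ and $b$, it vanishes on $T$. As in Example 1, it follows that $J=T\otimes\mathfrak{m}$ satisfies $[R_{x^2},R_x]=0$. So $J$ is a nonsolvable Jordan algebra. It has the $\mathbb{Z}_3$-grading $J_1=a\otimes\mathfrak{m}$, $J_2=b\otimes\mathfrak{m}$, in which $J_0=0$.

\end{document}
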